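\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tot}{\operatorname{Tot}}
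\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\DM}{\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\nr}{{\mathrm{nr}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\tors}{{\mathrm{tors}}}
\newcommand{\et}{{\text{\rm\'et}}}
\newcommand{\by}{\xrightarrow}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Derived unramified cohomology of $\bG_m$ in higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective variety $X$ over an algebraically closed field, we compute the groups $R^q_\nr\bG_m(X)$ of Kahn and Sujatha for all $q\ge3$, up to uniquely divisible groups, by means of an explicit complex of Milnor $K$-groups. The same complex computes $R^q_\nr(\bG_m/n)(X)$ exactly. For $q>\dim X+1$, the first groups are uniquely divisible and the second ones vanish.
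\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $F$, of any characteristic. Voevodsky's category $\DM$ of unbounded effective motivic complexes over $F$ contains the subcategory of birational complexes, and the inclusion has a right adjoint $R_\nr$ \cite{KS1}. Let $\HI$ be the category of homotopy invariant Nisnevich sheaves with transfers. For $\sF\in\HI$, the sheaf $R^0_\nr\sF$ is the unramified part of $\sF$, and the higher $R^q_\nr\sF$ give further stable birational invariants.

For $X$ smooth and projective, Kahn and Sujatha \cite[Th.~1]{KS2} computed $R^q_\nr\bG_m(X)$ when $q\le2$. For $q\ge3$ they obtained exact sequences
\begin{multline}\label{eqKS}\tag{1}
0\to\Ext(\NS_1(X,q-3),\Z)\to R^q_\nr\bG_m(X)\\
\to\Hom(\NS_1(X,q-2),\Z)\to0.
\end{multline}
The outer terms involve the higher N\'eron--Severi groups of Ayoub and Barbieri-Viale \cite{ABV}:
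\begin{align*}
\NS^j(X,i)&=H_i\big(L\pi_0\uHom(M(X),\Z(j)[2j])\big),\\
\NS_1(X,i)&=\NS^{\dim X-1}(X,i),
\end{align*}
where $L\pi_0$ is left adjoint to the inclusion $D(\Ab)\to\DM$. For $i=0$ these are groups of cycles modulo algebraic equivalence. For $i>0$ the definition is hard to use, and \eqref{eqKS} yields no description or vanishing range for $R^q_\nr\bG_m(X)$ in general. For surfaces, \cite[Th.~5]{KS2} shows that the groups with $q>3$ are killed by some integer $t$. More recently, Kumallagov \cite{Kum} studied the compatibility of $R^1_\nr$ and $R^2_\nr$ with direct sums, and bounded the exponent of $R^q_\nr\sF(X)$ for $q>0$ when $X$ has finite torsion order.

Here we treat all $q\ge3$, in all dimensions. Choose a \emph{pseudo-finite} field $E\supset F$. This means that $E$ is perfect, has absolute Galois group $\hat\Z$, and that every geometrically integral $E$-variety has a rational point. Let $\sigma$ be a topological generator of the Galois group, and write $A_\sigma=\Coker(\sigma-1:A\to A)$. For $X$ smooth and connected over $F$, put
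\[
W_i(X,j)=\Big(\bigoplus_{x\in (X_{\bar E})^{(j-i)}}K_i^M(\kappa(x))\Big)_\sigma\qquad(0\le i\le j),
\]
where $x$ runs through the points of codimension $j-i$. The tame symbols make this a complex $W(X,j)$. We abbreviate $W(X,\dim X-1)$ to $W(X)$. Tensor products with these complexes are taken termwise.

\begin{Th}\label{T1} Let $X$ be a connected smooth projective $F$-variety of dimension $d\ge2$.
\begin{enumerate}
\item There is a long exact sequence, starting with $V^3$,
\[
\cdots\to V^q\to R^q_\nr\bG_m(X)\to H_{q-2}(W(X)\otimes\Q/\Z)^\vee\to V^{q+1}\to\cdots
\]
in which the $V^q$ are $\Q$-vector spaces.
\item The group $R^{d+1}_\nr\bG_m(X)$ is the direct sum of a $\Q$-vector space and of
\[
\Ker\big(H^d_\nr(X_E,\Q/\Z(d-1))\to H^d_\nr(X_{\bar E},\Q/\Z(d-1))\big)^\vee.
\]
\item For $q\ge d+2$, the group $R^q_\nr\bG_m(X)\simeq V^q$ is uniquely divisible.
\item For $q\ge\max(d,3)$, the right hand term of \eqref{eqKS} is $0$.
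\end{enumerate}
In this statement $A^\vee=\Hom(A,\Q/\Z)$ and $V^q=\Ext(\NS_1(X,q-3)\otimes\Q,\Z)$.
\end{Th}

The characteristic is not inverted. With finite coefficients the vector spaces disappear:

\begin{Th}\label{T2} For $X$ as in Theorem \ref{T1} and any $n\ge1$,
\[
R^q_\nr(\bG_m/n)(X)\simeq H_{q-2}(W(X)\otimes\Z/n)^\vee\qquad(q\ge3).
\]
In particular, $R^q_\nr(\bG_m/n)(X)=0$ for $q\ge d+2$.
\end{Th}

When $n$ is invertible in $F$, we have $\bG_m/n=\sH^1_\et(\mu_n)$, so these are the derived functors of classical unramified $H^1$. They are computed in \cite{KS2,Kum} for $q\le1$. The vector spaces also disappear for two large classes of varieties:

\begin{Th}\label{T3} In Theorem \ref{T1}, assume one of the following.
\begin{itemize}
\item[(a)] There is a morphism $S\to X$, with $S$ smooth projective of dimension $\le2$, such that $CH_0(S_{F(X)})\otimes\Q\to CH_0(X_{F(X)})\otimes\Q$ is onto.
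\item[(b)] $F=\bar\F_p$, and $X$ is rationally dominated by a product of curves.
\end{itemize}
Then $R^q_\nr\bG_m(X)\simeq H_{q-2}(W(X)\otimes\Q/\Z)^\vee$ for all $q\ge3$. In particular, $R^q_\nr\bG_m(X)=0$ for $q\ge d+2$.
\end{Th}

This covers rationally chain connected varieties, uniruled threefolds, and all abelian varieties over $\bar\F_p$. It also covers surfaces, so that one may take $t=1$ in \cite[Th.~5 (i)]{KS2}. We do not prove that $V^q$ vanishes for $q\ge d+2$ and arbitrary $X$: see \S\ref{sQ}.

These theorems come from a result valid in every codimension. Define $\NS^j(X,i;\Lambda)$ by applying $\otimes^L\Lambda$ before taking homology.

\begin{Th}\label{T4} Let $X$ be a connected smooth $F$-variety, and let $j\ge1$.
\begin{enumerate}
\item For $\Lambda=\Z/n$ or $\Q/\Z$, we have $\NS^j(X,i;\Lambda)\simeq H_i(W(X,j)\otimes\Lambda)$. This group is $0$ for $i>j$, and for $i=j$ it is
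\[
\Ker\big(H^{j+1}_\nr(X_E,\Lambda(j))\to H^{j+1}_\nr(X_{\bar E},\Lambda(j))\big).
\]
\item If $X$ is projective, then $\NS^j(X,i)\otimes\Q/\Z=0$ for $i\ge\max(j-1,1)$, and $\NS^j(X,i)$ is uniquely divisible for $i\ge j$.
\item The last bound is optimal for every $j$: given a prime $l$ invertible in $F$, there is a smooth projective $X$ such that $\NS^j(X,j-1)$ has an element of order $l$.
\end{enumerate}
\end{Th}

Our main tool is Theorem \ref{tD}, which expresses $L\pi_0$ with finite coefficients as the defect of Galois descent from $\bar E$ to $E$. Its model comes from finite fields. There, complexes of Frobenius coinvariants were introduced by Geisser \cite{Ge2,Ge3}, and Kelly and Saito \cite{KeS} related those of Suslin complexes to weight homology, following the work of Kerz and Saito on Kato's conjecture \cite{KzS}. We prove the version we need by the rigidity method of Suslin and Voevodsky \cite{SV}, with Lang's argument on norms in place of divisibility. A pseudo-finite field can contain $F$, so the formula applies to the object $\uHom(M(X),\Z(j))$ of $\DM$. The Beilinson--Lichtenbaum theorem then reduces its descent defect to the cohomology of a single sheaf.

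\section{Some results on motivic complexes}

Cohomology is Nisnevich cohomology unless otherwise indicated. We write $H^m_\nr(Y,\Lambda(j))$ for the global sections of the Nisnevich sheaf associated to $H^m_\et(-,\Lambda(j))$. For $U$ smooth and connected, $\tilde M(U)$ is the fibre of $M(U)\to\Z$. Recall that $L\pi_0\tilde M(U)=0$ \cite[Lemma 3.1 a)]{KS2}.

\begin{thm}\label{tBL} Let $\Lambda=\Z/n$ or $\Q/\Z$, let $Y$ be smooth over a field, and let $\alpha$ be the projection from its \'etale site to its Nisnevich site. Then $\Lambda(j)\simeq\tau_{\le j}R\alpha_*\alpha^*\Lambda(j)$. In particular, $H^m(Y,\Lambda(j))\to H^m_\et(Y,\Lambda(j))$ is injective for $m\le j+1$.
\end{thm}

\begin{proof} See \cite{V3} away from the characteristic, and \cite{GL} at the characteristic.
\end{proof}

For $M\in\DM$, put $K(M)=L\pi_0\uHom(\Z(1)[2],M)$. If $X$ is connected, smooth and projective of positive dimension, put $K_X=K(M(X))$. Poincar\'e duality and cancellation give $H_i(K_X)=\NS_1(X,i)$ \cite[Lemma B.1]{HK}.

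\begin{prop}\label{pR} Let $\sF\in\HI$ have constant contraction $\sF_{-1}=A$. There is a map
\[
\Hom_{D(\Ab)}(K_X,A[q-2])\to R^q_\nr\sF(X),
\]
natural in the motive $M(X)$, which is surjective for $q=2$ and bijective for $q\ge3$.
\end{prop}

\begin{proof} This is the argument of \cite[\S5.1]{KS2}. Let $C=\uHom(\Z(1)[2],M(X))$. By \cite[Prop.~2.2]{KS2}, the sequence
\[
H^{q-1}(X,\sF)\to\Hom(C(1)[2],\sF[q-1])\to R^q_\nr\sF(X)\to H^q(X,\sF)
\]
is exact. As $\uHom(\Z(1)[1],\sF)=A$, its second term is $\Hom(K_X,A[q-2])$. As $\sF_{-2}=0$, the Gersten resolution gives $H^q(X,\sF)=0$ for $q\ge2$.
\end{proof}

Let $\sS$ be the triangulated subcategory of $\DM$ generated by the $\tilde M(Y)$, with $Y$ connected, smooth and projective.

\begin{lemma}\label{lC} Let $N\in\DM$ and $\xi:\Z[i]\to L\pi_0N$. There are an integer $m>0$, an exact triangle $P'\to P\by{\varepsilon}\Z[i]\by{+1}$ with $P'\in\sS$, and a map $g:P\to N$ whose composition with $N\to L\pi_0N$ is $m\xi\varepsilon$.
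\end{lemma}

\begin{proof} Let $N'$ be the fibre of $N\to L\pi_0N$. The functor $N\mapsto N'$ is triangulated and commutes with direct sums. The object $N\otimes\Q$ lies in the localising subcategory generated by motives of smooth projective varieties (\cite[Cor.~3.5.5]{V1}, \cite{Bon}). Hence $N'\otimes\Q$ lies in the localising subcategory generated by $\sS$.

By \cite[Lemma 2.3]{Ne}, the boundary $\Z[i-1]\to N'\otimes\Q$ of $\xi$ factors through some $P'\in\sS$. Since $\Z$ and $P'$ are compact, we may clear denominators: for some $m>0$, the boundary of $m\xi$ factors as $\Z[i-1]\to P'\to N'$. Let $P$ be the cone of the first map, and complete to a morphism of triangles.
\end{proof}

\section{Computational tools}

A field $E$ as in the introduction exists. Indeed, start from a nonprincipal ultraproduct of the fields $\F_{p^{m!}}$ if $F$ has characteristic $p$. In characteristic $0$, use instead prime fields $\F_{p_m}$, where $p_m>m$ splits completely in the first $m$ number fields of some enumeration. The result is pseudo-finite \cite{Ax} and contains an algebraic closure of the prime field. A large enough ultrapower of it is pseudo-finite and contains a copy of $F$. Finite extensions of $E$ are again pseudo-finite \cite[Cor.~11.2.5]{FJ}.

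In this section we work in the category $\PST$ of presheaves with transfers on smooth $E$-schemes. Let $\pi_0T$ be the \'etale $E$-scheme of connected components of $T$. The functor $\pi_0$ extends to finite correspondences, as the left adjoint of the inclusion of $0$-dimensional schemes. Thus $\sP^0(T)=\sP(\pi_0T)$ defines an exact endofunctor of $\PST$, with a natural map $\sP^0\to\sP$. Call $\sP$ \emph{discrete} if this map is an isomorphism.

A \emph{cover} of $T$ is a family of smooth morphisms $T_\alpha\to T$ such that, for every point $t\in T$, the fibre of $\coprod T_\alpha$ over $t$ has a connected component which is geometrically connected. Equivalently, there is a point $t'$ over $t$ with $\kappa(t)$ separably closed in $\kappa(t')$. Covers are stable under base change by the first description, and under composition by the second. Call $\sP$ \emph{negligible} if each of its sections vanishes on some cover. This property passes to subobjects, quotients and direct sums.

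\begin{lemma}\label{lCech} Let $T'=\coprod T_\alpha\to T$ be a cover, and consider the complex
\[
\check C=\big[\cdots\to\Z_\tr(T'\times_TT')\to\Z_\tr(T')\to\Z_\tr(T)\big],
\]
with last term in degree $0$.\\
a) We have $R\Hom(\check C,\sA)=0$ for every discrete $\sA$.\\
b) The homology presheaves of $\check C$ are negligible.
\end{lemma}

\begin{proof} Write $T^{[k]}$ for the $k$-th fibre power of $T'$ over $T$.

a) The terms of $\check C$ are projective, so we must show that $\sA(T^{[\bullet]})$ is acyclic. We may assume $T$ connected, with generic point $\eta$. Let $I$ be the \'etale $\eta$-scheme of connected components of $T'_\eta$. Every component of $T^{[k]}$ dominates $T$. Hence $T^{[k]}$ and the fibre power $I^k$ over $\eta$ have the same components, with the same fields of constants over $E$. Thus our complex results from applying a functor to the augmented \v Cech nerve of $I\to\eta$. This map has a section, so the complex is contractible.

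b) We adapt \cite[Prop.~6.12]{MVW}. Let $c\in\Z_\tr(T^{[k]})(S)$ be a cycle of $\check C(S)$, and let $s\in S$. The image $Z\subset S\times T$ of the support of $c$ is finite over $S$. Let $z_1,\dots,z_r$ be its points over $s$. For each $a$, choose a nonempty, geometrically connected, affine open subset $Y_a$ of $z_a\times_TT'$. The product of Weil restrictions
\[
Y=\prod_aR_{\kappa(z_a)/\kappa(s)}Y_a
\]
is smooth and geometrically connected. Indeed, over an algebraic closure of $\kappa(s)$ it is an iterated affine space bundle over a product of conjugates of the $Y_a$.

By lifting local equations, we find a smooth map $S_1\to S$ whose fibre over $s$ is a dense open subset of $Y$. Let $s_1$ be the generic point of this fibre. The points of $Z\times_SS_1$ over $s_1$ have residue fields $\kappa(z_a)\otimes_{\kappa(s)}\kappa(s_1)$, and they lift to $T'$ by construction. Over the henselisation of $S_1$ at $s_1$, the scheme $Z$ becomes a disjoint union of henselian local schemes. As $T'\to T$ is smooth, there is therefore a Nisnevich neighbourhood $S'$ of $s_1$ such that $Z'=Z\times_SS'\to T$ lifts to $T'$.

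The correspondences supported on the $Z'\times_TT^{[k]}$ form a subcomplex of $\check C(S')$, which contains $c_{S'}$. The lifting contracts this subcomplex, so $c_{S'}$ is a boundary. As $s$ varies, the maps $S'\to S$ form a cover.
\end{proof}

\begin{prop}\label{pExt} If $\sP$ is negligible and $\sA$ is discrete, then $\Ext^i_\PST(\sP,\sA)=0$ for all $i$.
\end{prop}

\begin{proof} We use induction on $i$, the case $i<0$ being trivial. For $\check C$ as above, let $B$ be the fibre of $\check C\to H_0(\check C)$. Its homology is negligible and lies in degrees $\ge1$, so $\Hom(B,\sA[i-1])=0$ by induction. Lemma \ref{lCech} a) then gives $\Ext^i(H_0(\check C),\sA)=0$.

By definition, a negligible $\sP$ is a quotient of a direct sum of presheaves of the form $H_0(\check C)$. The kernel is negligible, so its $\Ext^{i-1}$ into $\sA$ vanishes. The claim follows.
\end{proof}

\begin{prop}[rigidity]\label{pRig} Let $\sP\in\PST$ be homotopy invariant, and assume that each of its sections vanishes over some finite extension of $E$. Then $\sP^0\to\sP$ is injective with negligible cokernel.
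\end{prop}

\begin{proof} Injectivity holds because $T\to\pi_0T$ always has a section. Let $s\in\sP(T)$ and $t\in T$. We look for a smooth map $f:T'\to T$, with nonempty geometrically connected fibre over $t$, such that $f^*s$ comes from $\sP^0$. After shrinking $T$ and replacing $E$ by its field of constants, we may assume $T$ affine and geometrically connected, of dimension $e\ge1$. Choose $t_0\in T(E)$ different from $t$, and a finite extension $E'/E$ with $s_{E'}=0$.

We first join the points of $T$ to $t_0$ by curves. Let $\bar T\subset\P^r$ be a normal compactification of $T$, with reduced boundary $D$. The union $\Sigma$ of the singular loci of $\bar T$ and $D$ has codimension $\ge2$. Consider the vector bundle over $T-\{t_0\}$ whose fibre at $u$ consists of the $(e-1)$-tuples of cubic forms vanishing at $u$ and $t_0$. Let $B$ be the subset where their common zero scheme in $\bar T$ is a smooth geometrically connected curve which avoids $\Sigma$ and is transverse to $D$. It is open, by properness and the Jacobian criterion.

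Cubics through two distinct smooth points give a very ample system on the blow-up at these points. By Bertini's theorem, $B_t$ is thus a nonempty open subset of an affine space. Over $B$ we have a smooth projective curve $\bar C$, a boundary $C_\infty$ which is finite, \'etale and surjective over $B$, and a map $C=\bar C-C_\infty\to T$. The points $u$ and $t_0$ give two sections $a,b$ of $C/B$.

Let $J/B$ be the generalised Jacobian, which classifies line bundles of degree $0$ on $\bar C$ trivialised along $C_\infty$. It is an extension of the Jacobian of $\bar C/B$ by a torus \cite[Ch.~8 and 9]{BLR}. The norm
\[
R_{B_{E'}/B}(J_{E'})\to J
\]
becomes the sum map $J^{[E':E]}\to J$ over $E'$, so it is smooth and surjective with geometrically connected fibres. Let $T'\to B$ be its pull-back along $[a]-[b]\in J(B)$. The composite $f:T'\to T$ is smooth, and $T'_t$ is nonempty and geometrically connected. On $T'$, the class $[a]-[b]$ is the norm of some $z\in J(T'_{E'})$.

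Shrink $T'$ around the generic point of $T'_t$, so that it is affine and $C_\infty$ has an affine neighbourhood in $\bar C_{T'}$. For $S=T'$ or $T'_{E'}$, the group of line bundles on $\bar C_S$ trivialised along $C_\infty$ is then the group of finite relative cycles on $C_S/S$ modulo $\A^1$-homotopy (\cite[Th.~3.1]{SV}, \cite[Th.~7.16]{MVW}). The norm corresponds to the push-forward of cycles, as can be checked after base change to $E'$.

Through $C\to T$, the class $z$ therefore defines a map $z^*:\sP(T)\to\sP(T'_{E'})$, which factors through $\sP(T_{E'})$. Hence
\[
f^*s-(t_0^*s)_{T'}=\operatorname{Tr}_{T'_{E'}/T'}(z^*s)=0.\qedhere
\]
\end{proof}

Let $U$ be a smooth geometrically connected $E$-variety. Put $\sZ=\Ker(\Z_\tr(U)\to\Z)$, a direct summand of $\Z_\tr(U)$, and $\bar\sZ(T)=\varinjlim_{E'}\sZ(T_{E'})$. The finite correspondences from $T_{\bar E}$ to $U_{\bar E}$ form a permutation Galois module, whose orbit sums are the standard basis of $\Z_\tr(U)(T)$. We therefore have an exact sequence in $\PST$, which defines $\sQ$:
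\begin{equation}\label{eqQ}
0\to\sZ/n\to\bar\sZ/n\by{\sigma-1}\bar\sZ/n\to\sQ\to0.
\end{equation}

\begin{prop}\label{pQ} The Suslin complex $C_*\sQ(\Spec E)$ is acyclic.
\end{prop}

\begin{proof} Let $\sA$ be discrete. The presheaf $T\mapsto\sZ(T_{E'})$ is the kernel of the split epimorphism $\Z_\tr(U_{E'})\to\Z_\tr(\Spec E')$. It is projective and has no nonzero map to $\sA$. As $\bar\sZ$ is a sequential colimit of such presheaves and is torsion-free, \eqref{eqQ} gives $R\Hom(\sQ,\sA)=0$.

Each $\sG=C_k\sQ/\sQ$ is contractible: there is a map $h:\sG\to C_1\sG$ with $\partial_0h=0$ and $\partial_1h=1$. The functor $C_1$ is exact and $\partial_0=\partial_1$ on $C_1\sA$. So any $v:\sG\to\sA[i]$ in $D(\PST)$ satisfies
\[
v=\partial_1C_1(v)h=\partial_0C_1(v)h=0.
\]
It follows that $R\Hom(C_*\sQ,\sA)=0$.

By Shapiro's lemma, $\sQ(T_{E'})=H^1(E',\bar\sZ(T)/n)$, and the colimit of these Galois cohomology groups is $0$. Hence Proposition \ref{pRig} applies to the homology presheaves of $C_*\sQ$, and the cone of $(C_*\sQ)^0\to C_*\sQ$ has negligible homology. By Proposition \ref{pExt}, $R\Hom((C_*\sQ)^0,\sA)=0$.

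If $(C_*\sQ)^0$ were not acyclic, it would have a nonzero map to a shift of its lowest nonzero homology presheaf, which is discrete. So it is acyclic, and we evaluate at $\Spec E$.
\end{proof}

\section{The functor $L\pi_0$ with finite coefficients}

We return to the base field $F$. For a complex $N$ of Nisnevich sheaves with transfers and a field $k\supset F$, put $N(k)=\varinjlim N(\Spec R)$, where $R$ runs through the smooth $F$-subalgebras of $k$. This functor is exact and commutes with direct sums. Therefore
\[
\Delta(N)=\Tot\big[N(E)\to N(\bar E)\by{\sigma-1}N(\bar E)\big],
\]
with the last term in degree $0$, defines a triangulated functor $\DM\to D(\Ab)$ which commutes with direct sums. For a constant complex $A$, the two arrows are $1$ and $0$, so $\Delta(A)\simeq A$. The unit $N\to L\pi_0N$ thus induces a natural map $\Delta(N)\to L\pi_0N$.

\begin{thm}\label{tD} For $N\in\DM$ and $\Lambda=\Z/n$ or $\Q/\Z$, this map induces an isomorphism
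\[
\Delta(N\otimes^L\Lambda)\simeq L\pi_0N\otimes^L\Lambda.
\]
\end{thm}

\begin{proof} It suffices to treat $\Lambda=\Z/n$. The objects $N$ for which the statement holds form a localising subcategory, which contains $\Z$. Let $N=\tilde M(U)$ with $U$ smooth and connected. The right hand side is $0$. By \eqref{eqQ} for $U_E$, the left hand side is $C_*\sQ(\Spec E)$, which is acyclic by Proposition \ref{pQ}. These objects and $\Z$ generate $\DM$.
\end{proof}

\begin{cor} For any abelian variety $A$ over $F$, we have $L\pi_0A=0$.
\end{cor}

\begin{proof} We have $\Delta(A)\simeq A(\bar E)_\sigma$. This group is divisible, and its torsion subgroup is the Galois cohomology group $H^1(E,A)$, which is $0$. So the homology of $L\pi_0A$ is uniquely divisible. It is also torsion \cite[Lemma 3.1 d)]{KS2}.
\end{proof}

\section{Higher N\'eron--Severi groups: proof of Theorem \ref{T4}}

Throughout this section, $N=\uHom(M(X),\Z(j)[2j])$.

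\subsection{Proof of (i)}
Represent $\Lambda(j)$ by a $K$-injective complex $I$. Then $N\otimes^L\Lambda$ is represented by $U\mapsto I(X\times U)[2j]$. By continuity of Nisnevich cohomology, its value at a field $k\supset F$ is $R\Gamma(X_k,\Lambda(j))[2j]$, functorially in $k$. The projection $\rho:X_{\bar E}\to X_E$ is a limit of finite maps, so $\rho_*$ is exact on Nisnevich sheaves. Theorem \ref{tD} now gives
\begin{equation}\label{eqD}
L\pi_0N\otimes^L\Lambda\simeq R\Gamma(X_E,\sD)[2j],
\end{equation}
where
\[
\sD=\Tot\big[\Lambda(j)\to\rho_*\Lambda(j)\by{\sigma-1}\rho_*\Lambda(j)\big].
\]
Let $\sT$ be the cokernel of $\sigma-1$ on the sheaf $\rho_*\sH^j(\Lambda(j))$.

\begin{lemma}\label{lT} We have $\sD\simeq\sT[-j]$ and
\[
\sT\simeq\Ker\big(\sH^{j+1}_\et(\Lambda(j))\to\rho_*\sH^{j+1}_\et(\Lambda(j))\big).
\]
\end{lemma}

\begin{proof} Let $R$ be a henselian local ring of $X_E$. Then $\bar R=R\otimes_E\bar E$ is a finite product of henselian local rings of $X_{\bar E}$. With coefficients $\Lambda(j)$ understood, the Hochschild--Serre spectral sequence gives exact sequences
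\begin{equation}\label{eqHS}
0\to H^{a-1}_\et(\bar R)_\sigma\to H^a_\et(R)\to H^a_\et(\bar R)^\sigma\to0.
\end{equation}
Let $\Phi$ be the fibre of $\sigma-1$ on $\Lambda(j)(\bar R)$. By Theorem \ref{tBL} for $\bar R$ and \eqref{eqHS},
\[
H^a(\Phi)=\begin{cases}H^a_\et(R)&\text{if }a\le j,\\ H^j_\et(\bar R)_\sigma&\text{if }a=j+1,\\0&\text{if }a>j+1.\end{cases}
\]
By Theorem \ref{tBL} for $R$, the map $\Lambda(j)(R)\to\Phi$ identifies its source with $\tau_{\le j}\Phi$. The stalk of $\sD$ is the cone of this map, shifted by $[1]$. This proves the first claim. The second is \eqref{eqHS} for $a=j+1$.
\end{proof}

We now use Rost's cycle modules \cite{Ro}. On a smooth variety, the cycle complex of a cycle module is an acyclic resolution of its sheaf of unramified elements \cite[Th.~6.1]{Ro}. Since cycle complexes are exact in the cycle module, so are these sheaves.

The rule $k\mapsto K^M_*(k\otimes_E\bar E)\otimes\Lambda$ is a cycle module over $E$. Its cycle complex on $X_E$ in weight $j$ is the Gersten complex of $X_{\bar E}$, which resolves $\rho_*\sH^j(\Lambda(j))$. The cokernel of its endomorphism $\sigma-1$ is again a cycle module. Its cycle complex resolves $\sT$ and has global sections $W(X,j)\otimes\Lambda$. By \eqref{eqD} and Lemma \ref{lT},
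\[
\NS^j(X,i;\Lambda)\simeq H^{j-i}(X_E,\sT)\simeq H_i(W(X,j)\otimes\Lambda).
\]
The description for $i=j$ follows from the second claim of Lemma \ref{lT}.\qed

\subsection{Proof of (ii)}
We use a weight argument in the manner of Colliot-Th\'el\`ene and Raskind \cite{CTR}. Fix a prime $l$, which may equal the characteristic. For $Y$ smooth and projective over a subfield of $F$, put
\[
H^m(Y,w)=\varprojlim_\nu H^m_\et(Y_F,\Z/l^\nu(w)).
\]

\begin{lemma}\label{lW} Let $k\subset F$ be the perfect closure of a finitely generated field, and let $Y$ be a smooth projective $k$-scheme. There is $\varphi\in\Aut(F/k)$ with the following property. If $m\ne2w$, then $H^m(Y,w)$ is killed by $\Pi(\varphi)$ for some $\Pi\in\Z_l[t]$ with $\Pi(1)\ne0$.
\end{lemma}

\begin{proof} The torsion of $H^m(Y,w)$ has finite exponent, and the quotient by it is finitely generated over $\Z_l$. When $l$ is the characteristic $p$, see \cite[\S1]{Mi}, where $H^m(Y,w)\otimes\Q$ is also identified with the part of rational crystalline cohomology on which the crystalline Frobenius acts by $p^w$. So it is enough to find $\varphi$ without the eigenvalue $1$ on these vector spaces.

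Spread $Y$ out over a connected regular scheme $S$ of finite type over $\Z$, whose function field has perfect closure $k$. After shrinking $S$, the groups $H^m(-,w)\otimes\Q$ of the geometric fibres form a lisse $\Q_l$-sheaf. For $l\ne p$ this is smooth and proper base change. For $l=p$, shrink $S$ until relative crystalline cohomology is an $F$-isocrystal with constant Newton polygon, compatible with base change. It then has a slope filtration. After a twist, its graded piece of slope $w$ is unit-root, and corresponds to the required sheaf \cite[\S\S3--4]{Ked}.

Choose a closed point of $S$, whose residue field has $b$ elements, and lift its geometric Frobenius along the surjection $\Aut(F/k)\to\pi_1(S)$. By \cite{De} and \cite{KM}, its eigenvalues are algebraic numbers of absolute value $b^{m/2-w}\ne1$.
\end{proof}

For $M\in\DM$, put
\[
T_a(M)=\varprojlim_\nu H_a(M(F)\otimes^L\Z/l^\nu).
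\]
Let $Y$ be connected, smooth and projective of dimension $e$. Poincar\'e duality and \'etale descent for $0$-cycles over $F$ \cite[Th.~3.1]{Ge1} give
\[
H_a(M(Y)(F)\otimes^L\Z/l^\nu)\simeq H^{2e-a}_\et(Y,\Z/l^\nu(e)).
\]
This group is finite, being dual to $H^a_\et(Y,\Z/l^\nu)$ (see \cite[\S1]{Mi} for $l=p$). Hence $T_*$ is a homological functor on the triangulated category generated by $\sS$ and $\Z$. Moreover $T_a(\tilde M(Y))$ is $H^{2e-a}(Y,e)$ for $a>0$, and is $0$ otherwise.

Now let $X$ be projective and $i\ge\max(j-1,1)$. Since $2j-i\le j+1$, Theorem \ref{tBL} gives
\begin{equation}\label{eqInj}
T_i(N)\subset H^{2j-i}(X,j).
\end{equation}
Let $\xi\in\NS^j(X,i)$, and choose $m,P',P,\varepsilon,g$ as in Lemma \ref{lC}. The object $P'$ is built from finitely many $\tilde M(Y_r)$, and $g$ is a morphism $P\otimes M(X)\to\Z(j)[2j]$ of geometric motives. All these data descend to a field $k$ as in Lemma \ref{lW}. Therefore the exact sequence
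\[
T_i(P)\by{\varepsilon}\Z_l\to T_{i-1}(P')
\]
and the map $g:T_i(P)\to T_i(N)$ are equivariant under $\Aut(F/k)$, which acts trivially on $\Z_l$.

Apply Lemma \ref{lW} to the disjoint union of $X$ and the $Y_r$. Using \eqref{eqInj} and $i>0$, and taking a product of polynomials, we get $\varphi$ and $\Pi$ with $\Pi(1)\ne0$ such that $\Pi(\varphi)$ kills $T_{i-1}(P')$ and $T_i(N)$. Then $\Pi(1)=\varepsilon(y)$ for some $y\in T_i(P)$. The element $y'=\Pi(\varphi)y$ satisfies
\[
\varepsilon(y')=\Pi(1)^2,\qquad g(y')=0.
\]
So $\Pi(1)^2m\xi$ vanishes in $\NS^j(X,i)/l^\nu\subset\NS^j(X,i;\Z/l^\nu)$ for every $\nu$. A fixed nonzero integral multiple of $\xi$ is thus divisible by all powers of $l$, whence $\xi\otimes\Q_l/\Z_l=0$. This proves that $\NS^j(X,i)\otimes\Q/\Z=0$.

If $i\ge j$, then $\NS^j(X,i+1;\Q/\Z)=0$ by (i), so $\NS^j(X,i)$ is also torsion-free. It is therefore uniquely divisible.\qed

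\subsection{Proof of (iii)}
This is a variant of the Atiyah--Hirzebruch obstruction; compare its use for strong coniveau by Benoist--Ottem \cite{BO} and Scavia--Suzuki \cite{SS}.

Let $X$ be a Godeaux--Serre variety for $G=(\mu_l)^j$, such that $H^*(G,\Z/l)\to H^*_\et(X,\Z/l)$ is injective in degrees $\le2l^j$ \cite[\S2]{CTSz}. The $G$-torsor on $X$ gives classes $u_1,\dots,u_j\in H^1(X,\Z/l(1))$, with Bocksteins $v_1,\dots,v_j$. Choose generators $\chi\in H^1(E,\Z/l(1))$ and $\tau\in H^0(F,\Z/l(1))$. The class $c=u_1\cdots u_j\chi$ on $X_E$ vanishes over $\bar E$. We claim that its image in $H^{j+1}_\nr(X_E,\Z/l(j+1))$ is nonzero.

If not, Theorem \ref{tBL} gives $c=\tau y$ with $y\in H^{j+1}(X_E,\Z/l(j))$. The motivic Milnor operation $Q_r$ has bidegree $(2l^r-1,l^r-1)$. As $F$ is algebraically closed, it is a derivation which kills $\tau$, $\chi$ and the $v_a$, and sends $u_a$ to $\pm v_a^{l^r}$ \cite{V2}. Put $Q=Q_0\cdots Q_{j-1}$. Then $Qy$ lies in a group $H^{2w+1}(X_E,\Z/l(w))$, which is $0$. Hence
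\[
0=Qc=\pm\det\big(v_a^{l^r}\big)_{1\le a\le j,\ 0\le r<j}\cdot\chi.
\]
The determinant is a nonzero polynomial in the $v_a$, so it is nonzero in $H^*_\et(X,\Z/l)$. Its product with $\chi$ is nonzero by the K\"unneth formula, a contradiction.

As $\mu_l\subset F$, the claim and (i) give $\NS^j(X,j;\Z/l)\ne0$. By (ii), this group is the $l$-torsion of $\NS^j(X,j-1)$.\qed

\section{The sheaves $\bG_m$ and $\bG_m/n$: proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

We apply Theorem \ref{T4} with $j=d-1$.

\subsection{Proof of Theorem \ref{T1}}
By Proposition \ref{pR}, $R^q_\nr\bG_m(X)=\Hom(K_X,\Z[q-2])$ for $q\ge3$. Consider the triangle
\[
(K_X\otimes^L\Q/\Z)[-1]\to K_X\to K_X\otimes\Q\by{+1}.
\]
Torsion groups and divisible groups have no nonzero map to $\Z$, and $\Ext(A,\Z)=A^\vee$ for torsion $A$. So $\Hom(-,\Z[q-2])$ sends the first term to $\NS_1(X,q-2;\Q/\Z)^\vee$ and the third to $V^q$. Now (i) follows from Theorem \ref{T4} (i).

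A group $A$ with $A\otimes\Q/\Z=0$ has no nonzero map to $\Z$. Thus (iv), and then (iii), follow from Theorem \ref{T4} (ii) and \eqref{eqKS}.

For (ii), put $A=\NS_1(X,d-2)$. By (iv), $R^{d+1}_\nr\bG_m(X)=\Ext(A,\Z)$, whence an exact sequence
\[
0\to\Ext(A/A_\tors,\Z)\to R^{d+1}_\nr\bG_m(X)\to(A_\tors)^\vee\to0.
\]
If $d\ge3$, then $A/A_\tors$ is a $\Q$-vector space by Theorem \ref{T4} (ii). If $d=2$, it is free, because $A=\NS(X)$. In both cases the first term is a $\Q$-vector space, so the sequence splits. Finally $A_\tors=\NS_1(X,d-1;\Q/\Z)$, since $\NS_1(X,d-1)$ is divisible. Theorem \ref{T4} (i) identifies this group with the stated kernel.\qed

\subsection{Proof of Theorem \ref{T2}}
The contraction of $\bG_m/n$ is $\Z/n$. As the ring $\Z/n$ is self-injective,
\[
\Hom_{D(\Ab)}(K_X,\Z/n[q-2])=\NS_1(X,q-2;\Z/n)^\vee.
\]
We conclude by Proposition \ref{pR} and Theorem \ref{T4} (i).\qed

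\subsection{Proof of Theorem \ref{T3}}
Put $\sG^q=R^q_\nr(\bG_m\otimes\Q)$, a birational sheaf of $\Q$-vector spaces. Let $\Griff_1(X)\subset\NS_1(X,0)$ be the subgroup of numerically trivial classes. By \cite[\S8 (4)]{KS2} and Proposition \ref{pR},
\begin{align*}
\sG^2(X)&=\Hom(\Griff_1(X),\Q),\\
\sG^q(X)&=\Hom(\NS_1(X,q-2),\Q)\qquad(q\ge3).
\end{align*}

It is enough to show that $\sG^q(X)=0$ for all $q\ge2$. Indeed, $\NS_1(X,i)$ is then torsion for $i>0$, and $\NS_1(X,0)$ is free of finite rank modulo torsion. For $q\ge3$, \eqref{eqKS} then gives
\[
R^q_\nr\bG_m(X)=(\NS_1(X,q-3)_\tors)^\vee=\NS_1(X,q-2;\Q/\Z)^\vee,
\]
and Theorem \ref{T4} (i) applies. In dimension $\le2$ the vanishing of $\sG^q$ is known, because $\Griff_1$ is finite and by \cite[Prop.~3.2]{KS2}.

In case (a) we argue as Bloch and Srinivas do \cite{BS}. A section $c\in\sG^q(X)$ defines a homomorphism $CH_0(X_{F(X)})\otimes\Q\to\sG^q(F(X))=\sG^q(X)$, which sends the generic point to $c$. It vanishes on cycles coming from $S$, as $\sG^q(S)=0$. So $c=0$.

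In case (b) we use Frobenius, following Soul\'e \cite{So}. A dominant rational map induces an injection on $\sG^q$, by a transfer from a closed point of its generic fibre. We may thus assume that $X$ is a product of smooth projective curves $C_a$. Write $M(C_a)=\Z\oplus J_a\oplus\Z(1)[2]$, where $J_a$ is the Jacobian. Then $M(X)$ is a direct sum of motives
\[
M=J_{a_1}\otimes\cdots\otimes J_{a_r}(s)[2s].
\]
If $r+2s=2$, then $M$ is a direct summand of the motive of a surface, and contributes nothing to $\sG^q(X)$. By Proposition \ref{pR}, it remains to show that every $\xi\in H_i(K(M))$ is torsion when $r+2s\ne2$.

Lemma \ref{lC} provides $m$, $\varepsilon:P\to\Z[i]$ and $g:P(1)[2]\to M$. Descend them, with the curves and their decompositions, to a finite field with $b$ elements. Over this field, Frobenius commutes with finite correspondences. It therefore defines a tensor endomorphism $\pi$ of the identity functor on effective geometric motives, equal to $1$ on $\Z$ and to $b$ on $\Z(1)$. Since $L\pi_0(\varepsilon)$ is invertible, $\pi_P$ acts trivially on $L\pi_0P$. The identity $\pi_M\circ g=b\,g\circ\pi_P(1)[2]$ now gives
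\[
\pi_M(m\xi)=b\,m\xi.
\]
By Weil's theorem for curves, $\pi_M$ is killed by a polynomial $\Pi\in\Z[t]$ whose roots have absolute value $b^{r/2+s}\ne b$. So $\Pi(b)\,m\xi=0$ with $\Pi(b)\ne0$.\qed

\section{Questions and remarks}\label{sQ}

(1) Is $R^q_\nr\bG_m(X)=0$ for all $X$ and all $q\ge d+2$? By Theorem \ref{T1} (iii), this is equivalent to
\[
\NS_1(X,i)\otimes\Q=0\qquad(i\ge d-1).
\]
This rational statement resembles the Beilinson--Soul\'e vanishing conjecture. We have proved it only under the hypotheses of Theorem \ref{T3}.

(2) For $d=2$, the bound $d+2$ in Theorems \ref{T1}, \ref{T2} and \ref{T3} cannot be lowered, as surfaces with torsion in their N\'eron--Severi group show. Can it be lowered for $d\ge3$? The examples of Theorem \ref{T4} (iii) have too large a dimension to decide this. For $d=3$, Theorem \ref{T1} (ii) relates the question to a pseudo-finite form of the problem of Colliot-Th\'el\`ene and Kahn \cite{CTK} on $H^3_\nr$ of threefolds over finite fields.

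(3) By Theorem \ref{T4} (i), the homology of $W(X,j)\otimes\Z/n$ does not depend on the choice of $E$.

(4) Projectivity is needed in Theorem \ref{T4} (ii): for $X=\bG_m^j$, cancellation gives $\NS^j(X,j)=\Z$.

\end{document}
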